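\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The Hilbert--Arnold problem for one dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Or}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\maketitle

\begin{abstract}
We prove that in a generic smooth family of interval or circle maps, with
any finite number of parameters, the number of periodic attractors is
uniformly bounded. Only circle diffeomorphisms have to be left out. The
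property is open and dense, and every family acquires it after a random
perturbation. For $k$-parameter families with quadratic critical points
the exact smoothness needed is $C^{2k+1}$. The main step is a necessary
and sufficient condition for a smooth map to have a neighbourhood in
which the number of attractors is bounded.
\end{abstract}

\section{Introduction}

Throughout the paper $\Nc$ is a compact interval or the circle
$\T=\R/\Z$. For a map $g:\Nc\to\Nc$ we write $A(g)$ for the number of
periodic orbits whose multiplier has modulus at most one; every periodic
attractor is counted. Periods are always minimal periods. A critical
point of a smooth map is \emph{non-flat} if some derivative does not
vanish there, and \emph{quadratic} if the second one does not. The
\emph{multiplicity} of a periodic point of $f$ of period $s$ is the order
of vanishing of $f^{2s}-\id$ at this point. The point is \emph{flat} if
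its multiplicity is infinite, and \emph{semi-stable} if it is finite and
even. When the multiplier is $-1$, a finite multiplicity is always odd.

If a smooth map $f$ has neither flat critical points nor flat periodic
points, then $A(f)$ is finite by the theorem of Martens, de Melo and van
Strien \cite{MMS}. The Hilbert--Arnold problem asks whether finiteness of
this kind is uniform in generic families with a compact base. It was posed
for limit cycles on the sphere; see \cite{IY,Ka} for elementary polycycles
and the preprint \cite{Gu} for a solution in general. Kozlovski
\cite{K2} raised it for maps. For circle diffeomorphisms the answer is
negative \cite{K2,Sh}. Kozlovski conjectured that it is positive for circle
maps with critical points, and he identified the obstacle: the attractors
of high period which appear when a neutral orbit is perturbed.

The closest earlier work is \cite{K1}. There the number of attractors is
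bounded near a map with quadratic critical points and no neutral orbits.
Near any smooth map with non-flat critical points, the attractors are shown
to form a bounded number of \emph{packs}, a pack being the set of periodic
orbits which meet one periodic interval. The size of a pack is not
estimated, and near a map with a neutral fixed point it can be unbounded.
The introduction of \cite{K1} also reports, from another work that we have
not been able to consult, a uniform bound for generic families of class at
least $C^3$ with quadratic critical points.

Let us say that $f$ has \emph{finite cyclicity in $C^r$} if $A(g)$ is
bounded over all $g$ in some $C^r$ neighbourhood of $f$ which are not
circle diffeomorphisms. When $r$ is omitted, it is $\infty$. Suppose that
every member of a family $(f_\lambda)_{\lambda\in\Lambda}$ with a compact
base has finite cyclicity. Then one constant bounds $A$ for all members of
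this family and of all nearby families, circle diffeomorphisms excepted.
Our main result is that this is the typical situation.

\begin{mytheorem}\label{thr:A}
Let $\Lambda$ be a compact manifold of any finite dimension.
\begin{enumerate}
\item[(a)] In the space of $C^\infty$ families
$(f_\lambda)_{\lambda\in\Lambda}$ of maps of $\Nc$, the families all of
whose members have finite cyclicity form an open dense set.
\item[(b)] There is a probability measure $\Pb$ on $C^\infty(\T,\R)$,
independent of $\Lambda$ and positive on every neighbourhood of zero, with
the following property. For every $C^\infty$ family of circle maps and
$\Pb$-almost every $\phi$, all the maps $f_\lambda+\phi$ have finite
cyclicity. If the maps $f_\lambda$ have only non-flat critical points, the
same is true of the maps $f_\lambda\circ(\id+\phi)$.
\end{enumerate}
\end{mytheorem}

Part (b) says that infinite cyclicity has infinite codimension, in the
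sense of prevalence \cite{HSY}. The maps $\id+\phi$ in (b) are
diffeomorphisms, so composing with them preserves the number and the orders
of the critical points. Hence (a) also holds within the families of
critical circle maps with non-flat critical points. Together with (a) this
proves the conjecture from \cite{K2}.

In finite smoothness the answer depends on the number of parameters.

\begin{mytheorem}\label{thr:B}
Let $\dim\Lambda=k\ge1$ and $2\le r<\infty$. Consider the $C^r$ families
of maps of $\Nc$ all of whose critical points are quadratic.
\begin{enumerate}
\item[(a)] If $r\ge 2k+1$, the families all of whose members have finite
cyclicity in $C^r$ form an open dense subset.
\item[(b)] If $r\le 2k$, there is a non-empty open set of such families,
containing no circle diffeomorphisms, in which a generic family has
unboundedly many hyperbolic periodic attractors.
\end{enumerate}
\end{mytheorem}

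In particular, class $C^3$ is enough for one parameter but not for two.

Both theorems come from a criterion for a single map. When a semi-stable
point $q$ of $f$ disappears, orbits pass through the place where it was. The
limits of the maps which describe this passage form a one-parameter family,
indexed by a \emph{phase} $\sigma\in\R/\Z$. An \emph{opening} of $f$ at $q$
is a smooth map which differs from $f$ only near $q$ and realises one of
these limits exactly; see Section~\ref{sec:open}. A set $\Cc$ of smooth maps
is \emph{closed under openings} if, for every $f\in\Cc$, every semi-stable
point $q$ of $f$ and every phase, $\Cc$ contains openings of $f$ at $q$ with
this phase which are arbitrarily close to $f$ and have arbitrarily small
support.

\begin{mytheorem}\label{thr:C}
Let $\Cc$ be a set of $C^\infty$ circle maps with non-flat critical points
which is closed under openings.
\begin{enumerate}
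\item[(a)] If no map in $\Cc$ has a flat periodic point, then every map in
$\Cc$ has finite cyclicity.
\item[(b)] Let $3\le r<\infty$. If all critical points of maps in $\Cc$ are
quadratic and all their periodic points have multiplicity at most $r$, then
every map in $\Cc$ has finite cyclicity in $C^r$.
\end{enumerate}
\end{mytheorem}

The condition in (a) is also necessary. Let $f$ have non-flat critical
points and finite cyclicity, and suppose it is not a diffeomorphism. The
non-diffeomorphisms in a small neighbourhood of $f$ form a set closed under
openings. None of them has a flat periodic point, since such a point can be
split into any number of attractors. Note also that if $f$ has no
semi-stable points, one can take $\Cc=\{f\}$.

\section{Idea of the proofs and discussion}\label{sec:idea}

Suppose that $g_i\to f$ and $A(g_i)\to\infty$. Near an attractor of $g_i$
we choose a scale at which the return map is bounded and is not close to the
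identity. If the intervals of this scale shrink along the whole orbit, the
rescaled return maps have an analytic limit, so only boundedly many
attractors fit there. Hence many attractors must share an interval $J$ of
definite size which comes back to itself. We call this a \emph{cluster}
(Section~\ref{sec:cluster}). This step uses the critical intervals of
\cite{K1} and the smallest interval argument of \cite{MMS}.

If the return time of $J$ is bounded, $f$ has a periodic point of high
multiplicity. Otherwise $J$ converges under $f$ to a semi-stable orbit, and
under $g_i$ it passes through this orbit. We replace $f$ by an opening and
change $g_i$ to match, so that the cluster survives. The opened map may have
a new semi-stable orbit which attracts $J$, and then we open that one too.
Genericity does not stop this process, because every opening brings a free
parameter, its phase. We prove that it stops nevertheless. Otherwise the
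openings could be made to converge to a smooth map with non-flat critical
points and a wandering interval. To perform an opening at all, we must know
that the orbit of $J$ is never thrown close to the semi-stable orbit by
another branch of the map. This is Lemma~\ref{lm:land}.

Each opening uses up at least one parameter and returns exactly one. So,
however many openings are made, a $k$-parameter family produces only
periodic points of codimension at most $k$, and these have multiplicity at
most $2k+1$.

The limit passage maps are classical: they are the transition maps of
\cite{NPT} and the real Lavaurs maps, see also \cite{Yo,HY}. Repeated
parabolic limits of holomorphic maps are the towers of Epstein \cite{Ep}.
Our bounds come from compactness and are not effective. We do not determine
the optimal smoothness when degenerate critical points are present.

Two reductions will be used. First, regard an interval $\Nc$ as an arc of
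$\T$. A map $f$ of $\Nc$ extends to a circle map of degree zero, and by a
linear extension operator \cite{Se} the maps close to $f$ extend to maps
close to this extension. So $f$ has finite cyclicity if some such extension
has. Second, finitely many neutral orbits can be made hyperbolic attracting
by an arbitrarily small perturbation which keeps the degree and the critical
points. So in Theorem~\ref{thr:C} it is enough to count hyperbolic
attracting orbits.

\section{Uniform distortion estimates}\label{sec:dist}

In Sections \ref{sec:dist}--\ref{sec:proofC}, $f$ is a $C^\infty$ circle
map with non-flat critical points and $g_i\to f$ in $C^r$. Either
$r=\infty$, or $3\le r<\infty$ and all critical points of $f$ are
quadratic. We pass to subsequences without comment and often write $g$ for
$g_i$. Constants, bounds and the relation $\asymp$ do not depend on $i$,
and limits are taken as $i\to\infty$. Lengths of images are measured for
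lifts.

The \emph{distortion} of a map on an interval is the ratio of the largest
and the smallest modulus of its derivative. The \emph{intersection
multiplicity} of a collection of intervals is the largest number of them
with a common point. An interval $J\subset T$ is \emph{$\tau$-well inside}
$T$ if both components $L,R$ of $T\setminus J$ have length at least
$\tau|J|$. We put $D(T,J)=|T||J|/(|L||R|)$ and
$B(g,T,J)=D(g(T),g(J))/D(T,J)$. A \emph{chain} is a sequence of open arcs
$T_0,\dots,T_n$ in which $T_t$ is a component of $g^{-1}(T_{t+1})$. The
Schwarzian derivative $Sg=D^3g/Dg-\frac32(D^2g/Dg)^2$ satisfies
\begin{equation}\label{eq:S}
Sg^n=\sum_{t<n}(Sg\circ g^t)(Dg^t)^2,\qquad
\psi''=-\tfrac12\,\psi\, Sg\quad\text{for }\psi=|Dg|^{-1/2}.
\end{equation}

We quote three facts about a diffeomorphism $g$ on an interval $T$. If
$Sg<C$ and $0<C|T|^2<\pi^2/2$, then $B(g,T,J)>\cos^2(\sqrt{C/2}\,|T|)$
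\cite[Lemma 3.1]{K1}. Next, suppose that $B(g,T^*,J^*)\ge\beta>0$ for all
$J^*\subset T^*\subset T$. Then $|Dg|\ge\beta^3\min_{\partial T}|Dg|$ on
$T$ (Minimum Principle). Also, if $g(J)$ is $\tau$-well inside $g(T)$, the
distortion of $g$ on $J$ is bounded in terms of $\beta$ and $\tau$ (Koebe
Principle). For the last two facts see \cite[Section IV.1]{MS}.

In a fixed neighbourhood of each critical point of $f$ we can write
$Dg=uQ$. Here $Q$ is a monic real polynomial whose roots tend to this
critical point, and $\log|u|$ is bounded in $C^{r-2}$. For a quadratic
critical point this is elementary. If $r=\infty$, a subsequence which
converges fast enough lies on a smooth one-parameter family through $f$, and
we apply the Malgrange preparation theorem \cite{Ma}. Let $d\ge1$ bound the
degrees of the polynomials $Q$, with $d=1$ if $r<\infty$. Let $\ell(x)$ be
the smaller of $1$ and the distance from $x$ to the set of all their complex
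roots. Following \cite{K1}, attach to each pair of non-real roots $a\pm ib$
the \emph{critical interval} $[a-2b,a+2b]$. Denote these intervals by
$E_1,E_2,\dots$; their number is bounded, and there are none if $r<\infty$.
Put $E_0=\T$ and
\[
\omega=\sum_{j\ge0}|E_j|^{-2}\,\mathbf 1_{E_j}.
\]

\begin{lemma}\label{lm:loc}
\begin{enumerate}
\item[(i)] $|Sg|\le C\ell^{-2}$ and $Sg\le-\frac12\ell^{-2}+C\omega$. If
$r=\infty$, then $|D^jSg|\le C_j\ell^{-j-2}$ for all $j$.
\item[(ii)] On the disc $|z-x|<c\,\ell(x)$ there is a holomorphic function
$\Sigma_x$, real on $\R$, such that $|\Sigma_x|\le C\ell(x)^{-2}$, and
$|Sg-\Sigma_x|\le C\ell(x)^{-1}$ at real points.
\item[(iii)] If $J\subset T$, then
$\max_T|Dg|\le C(|T|/|J|)^d\,|g(J)|/|J|$. Also $|g(J)|\ge c|J|^{d+1}$.
\item[(iv)] If $g$ has bounded distortion on $V$, then $|V|\le C\ell(x)$ for
all $x\in V$. In particular, the values of $\ell$ on $V$ are comparable.
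\end{enumerate}
\end{lemma}

\begin{proof}
Away from the critical points of $f$ we have $|Dg|\asymp\ell\asymp1$, and we
take $\Sigma_x=0$. Near a critical point let $\Sigma_x$ be the Schwarzian
derivative of a primitive of $Q$. The formula
$D^2g/Dg=\sum_z(x-z)^{-1}+Du/u$, where $z$ runs over the roots, gives (ii)
and the bounds on $|Sg|$ and $|D^jSg|$. (For $r<\infty$ use also
$D^3g/Dg=O(\ell^{-1})$.) On the real line $\Sigma_x(x)\le-\sum_z(x-z)^{-2}$.
A pair $z,\bar z=a\pm ib$ contributes $-2|x-z|^{-2}+4b^2|x-z|^{-4}$ to the
right hand side. This is at most $-|x-z|^{-2}$ outside the critical
interval, and at most $-|x-z|^{-2}+4b^{-2}$ inside it. This proves (i).

For a polynomial of degree at most $d$ we have
$\max_T|Q|\le C(|T|/|J|)^d|J|^{-1}\int_J|Q|$, and
$\int_J|Q|\ge c|J|^{d+1}$ if $Q$ is monic. Since $g$ has boundedly many
turning points, $\int_J|Dg|\le C|g(J)|$. This gives (iii) near the critical
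points and away from them. In the remaining case $|T|\asymp1$, and the first
inequality follows from the second.

For (iv) we may assume that $V$ lies near a critical point and that
$\ell(x)\le|V|$. Then $Q$ has a root at distance $\ell(x)$ from $x$, so
$|Q(x)|\le C\ell(x)|V|^{-1}\max_V|Q|$. Bounded distortion gives
$|Q(x)|\asymp\max_V|Q|$.
\end{proof}

For $\kappa\le 1$, call an interval $T$ \emph{$\kappa$-small} if
$|T|\le\kappa|E_j|$ for every $E_j$, $j\ge0$, which it meets. Consider a
collection of intervals with intersection multiplicity at most $N$. Comparing
total lengths near each $E_j$ we see that
\begin{equation}\label{eq:small}
\#\{T\text{ not $\kappa$-small}\}\le CN/\kappa,\qquad
\sum_{T\ \kappa\text{-small}}|T|^2\sup_T\omega\le CN\kappa .
\end{equation}
By Lemma~\ref{lm:loc}(i) and the first quoted fact there is $\kappa_0>0$
with the following property. Let $\kappa\le\kappa_0$, let $g^n$ be a
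diffeomorphism on $T$, and let $T,\dots,g^{n-1}(T)$ be $\kappa$-small with
intersection multiplicity at most $N$. Then
\begin{equation}\label{eq:cr}
B(g^n,T^*,J^*)\ge e^{-CN\kappa}\qquad\text{for all }J^*\subset T^*\subset T.
\end{equation}

In a chain of bounded intersection multiplicity, only boundedly many
intervals contain a critical point or fail to be $\kappa_0$-small. Cutting
at these, we write $g^n:T_0\to T_n$ as a composition of boundedly many
factors. Each factor is a \emph{single step} $g:T_t\to T_{t+1}$ or a
\emph{block}, that is, a diffeomorphism to which \eqref{eq:cr} applies. The
next lemma is Theorem 4.6 of \cite{K1} when $r=\infty$.

\begin{lemma}\label{lm:pull}
Let $T_0,\dots,T_n$ be a chain with intersection multiplicity at most $N$,
and let $J_t\subset T_t$ be intervals with $g(J_t)\subset J_{t+1}$. If $J_n$
is $\tau$-well inside $T_n$, then $J_0$ is $\tau'$-well inside $T_0$. Here
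$\tau'=\tau'(\tau,N)>0$ tends to infinity with $\tau$.
\end{lemma}

\begin{proof}
For a block this follows from \eqref{eq:cr}. For a single step let $L$ be a
component of $T_t\setminus J_t$ and put $s=|L|/|J_t|$. The image $g(L)$
joins $g(J_t)$ to an end of $T_{t+1}$. So if $J_{t+1}$ is $\tau$-well inside
$T_{t+1}$, then $|g(L)|\ge\tau|g(J_t)|$. Lemma~\ref{lm:loc}(iii) gives
$\tau\le Cs(1+s)^d$.
\end{proof}

\begin{lemma}\label{lm:block}
Let $g^n$ be a diffeomorphism on $V$, and let the maps $g^t$, $t\le n$, have
bounded distortion on $V$. Suppose that the intervals $V_t=g^t(V)$, $t<n$,
are $\kappa_0$-small and have bounded intersection multiplicity. Take
$x\in V$ with $\dist(x,\partial V)\asymp|V|$ and put
\[
\Gamma_t(\xi)=\frac{g^t(x+|V|\xi)-g^t(x)}{|V|\,Dg^t(x)} .
\]
Then for some $\delta>0$ the maps $\Gamma_n$ are bounded in
$C^3[-\delta,\delta]$, and in every $C^j[-\delta,\delta]$ if $r=\infty$. If
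$\max_{t<n}|V_t|\to0$, a subsequence converges in $C^3[-\delta,\delta]$ to a
real analytic function.
\end{lemma}

\begin{proof}
Put $x_t=g^t(x)$ and $y_t=|V_t|/\ell(x_t)$. By Lemma~\ref{lm:loc}(iv),
$\ell\asymp\ell(x_t)$ on $V_t$. By \eqref{eq:S}, \eqref{eq:small} and
Lemma~\ref{lm:loc}(i), the function $\psi=(\Gamma_n')^{-1/2}$ satisfies
$\psi''\ge c\sum y_t^2-C$. Since $\psi\asymp1$ on an interval of unit length,
\[
\sum_{t<n}y_t^2\le C .
\]
Put $d_u=|V|Dg^u(x)$ and $s_u(\zeta)=d_u^2\,Sg(x_u+d_u\zeta)$. Then
\begin{equation}\label{eq:volt}
S\Gamma_t=\sum_{u<t}s_u(\Gamma_u)\,(\Gamma_u')^2 .
\end{equation}
We have $|s_u|\le Cy_u^2$, so $S\Gamma_t$ is bounded. By the differential
equation in \eqref{eq:S}, all $\Gamma_t$ are bounded in $C^3$. If
$r=\infty$, then $|D^js_u|\le C_jy_u^2$, and \eqref{eq:volt} bounds the
higher derivatives by induction on the order.

Now put $\hat s_u(\zeta)=d_u^2\,\Sigma_{x_u}(x_u+d_u\zeta)$. This function is
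holomorphic and bounded by $Cy_u^2$ on a fixed disc, and
$|s_u-\hat s_u|\le Cy_u|V_u|$ at real points. Define $\hat\Gamma_t$
inductively by \eqref{eq:volt} with $\hat s_u$ in place of $s_u$, giving it
the same $2$-jet at $0$ as $\Gamma_t$. Suppose that $\hat\Gamma_u$ is
holomorphic on $|\xi|<2\delta$ with $|\hat\Gamma_u'-1|\le\frac12$ for all
$u<t$. Then $S\hat\Gamma_t$ is bounded on this disc by a constant
independent of $t$ and $\delta$. If $\delta$ is small, the differential
equation shows that $\hat\Gamma_t$ has the same two properties. So they hold
for all $t$.

Let $e_t=\|\Gamma_t-\hat\Gamma_t\|_{C^3[-\delta,\delta]}$. The differential
equation and \eqref{eq:volt} give
\[
e_t\le C\sup_{[-\delta,\delta]}|S\Gamma_t-S\hat\Gamma_t|
\le C\sum_{u<t}\bigl(y_u^2e_u+y_u|V_u|\bigr).
\]
By Gronwall's inequality,
$e_n\le C\sum y_u|V_u|\le C(\sum|V_u|^2)^{1/2}$. This tends to zero if
$\max|V_u|\to0$, because $\sum|V_u|$ is bounded. Montel's theorem, applied
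to $\hat\Gamma_n$, finishes the proof.
\end{proof}

\begin{lemma}\label{lm:comp}
Let $T_0,\dots,T_n$ be a chain of bounded intersection multiplicity, let
$I\subset T_0$ be a closed interval with centre $x$, and put $I_t=g^t(I)$.
Suppose that $I_n$ is $\tau$-well inside $T_n$ and that
$|Dg^n(x)|\ge\tau|I_n|/|I|$, with $\tau>0$ fixed. Rescale $g^n:I\to I_n$
affinely to a map of $[0,1]$.
\begin{enumerate}
\item[(i)] The rescaled maps are bounded in $C^2$.
\item[(ii)] There is an interval $V$ centred at $x$ on which all $g^t$,
$t\le n$, are diffeomorphisms of bounded distortion, and
$|g^t(V)|\asymp|I_t|$.
\item[(iii)] If $\max_t|I_t|\to0$, a subsequence of the rescaled maps
converges to a real analytic function on $[0,1]$. The convergence is in
$C^3$, and in $C^\infty$ if $r=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $g^n$ into boundedly many single steps and blocks, and rescale each
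factor $I_t\to I_{t'}$ to a map of $[0,1]$. It is enough to prove (i) and
(iii) for the factors.

For a single step, $|I_{t+1}|\ge c|I_t|^{d+1}$. So the rescaled derivative of
order $j\ge d+2$, $j\le r$, is $O(|I_t|^{j-d-1})$. The rescaled map is
bounded, hence so are all its derivatives of order up to $r$. If
$|I_t|\to0$, every limit is a polynomial.

For a block, $I_{t'}$ is well inside $T_{t'}$ by Lemma~\ref{lm:pull}. Choose
an interval which contains $I_{t'}$ well inside and is itself well inside
$T_{t'}$, and pull it back to time $t$. By Lemma~\ref{lm:pull} and the Koebe
Principle, all intermediate iterates have bounded distortion on the
pullback. So Lemma~\ref{lm:block} applies at every point of $I_t$.

Finally, the rescaled factors have bounded derivatives, and the product of
their derivatives along the orbit of $x$ is at least $\tau$ in modulus. So
each of these derivatives is bounded away from zero, and (ii) follows from
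the $C^2$ bounds.
\end{proof}

\section{Clusters of attractors}\label{sec:cluster}

In this section the maps $g_i$ are not diffeomorphisms, and all periodic
orbits have at least three points. As in \cite{K1}, the \emph{orientation
preserving period} of a periodic point $p$ is the least $n$ with $g^n(p)=p$
and $Dg^n(p)\ge0$. Let $\Or$ be the orbit of $p$. A \emph{gap} is a
component of $\T\setminus\Or$. It is \emph{fixed} if $g^n$ maps its closure
diffeomorphically onto itself.

\begin{lemma}\label{lm:gap}
The map $g$ takes fixed gaps to fixed gaps, and no two fixed gaps are
adjacent. If $g^n$ is an orientation preserving diffeomorphism on an arc,
then this arc contains at most two points of $\Or$, and if it contains two,
they bound a fixed gap.
\end{lemma}

\begin{proof}
Let $G$ be a fixed gap. The arc $g(G)$ has its ends in $\Or$. It contains no
point of $\Or$, since $g^n(G)$ contains none. So it is a gap, and it is fixed
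because $g^n$ commutes with $g$. If two fixed gaps meet at a point of $\Or$,
their images meet at the next point of the orbit. Then all gaps are fixed and
$g$ is a diffeomorphism, which is excluded. The last statement follows,
because every gap with closure in the given arc is fixed.
\end{proof}

\begin{lemma}\label{lm:per}
Let $p,p'$ have orientation preserving periods $n\ge n'$. If $g^{2n}$ is a
diffeomorphism on an arc $I$ with ends $p$ and $p'$, then $n=n'$.
\end{lemma}

\begin{proof}
Say $p$ is the left end. The map $g^{n'}$ is increasing on $I$ and fixes
$p'$. If $g^{n'}(p)=p$, we are done. The point $g^{n'}(p)$ cannot lie inside
$I$, because then the $g^{n'}$-orbit of $p$ would be strictly increasing.
So suppose that $g^{n'}(I)$ strictly contains $I$. On this arc $g^n$ is an
orientation preserving diffeomorphism, so $G=(g^{n'}(p),p)$ is a fixed gap
of the orbit of $p$. It lies to the left of $p$, so $g^{n'}(G)$ is a fixed
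gap to the left of $g^{n'}(p)$. These two gaps are adjacent, which
contradicts Lemma~\ref{lm:gap}.
\end{proof}

\begin{proposition}\label{pr:loc}
There is $c>0$ such that, for large $i$, every hyperbolic attracting orbit
$\Or$ of $g_i$ of period at least $100$ has one of the following properties.
Here $n$ is its orientation preserving period.
\begin{enumerate}
\item[(I)] Some component of its immediate basin contains a critical point or
is not $c$-small.
\item[(II)] There are $p\in\Or$ and $j\ge0$ with
$\dist(p,E_j)\le|E_j|/c$ for which the following holds on the interval $V$
of length $c|E_j|$ centred at $p$. The maps $g^t$, $t\le2n$, are
diffeomorphisms of distortion at most $1/c$. If $j\ge1$, then $g^n$ has at
most $1/c$ fixed points in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both properties become weaker as $c$ decreases. So it is enough to take a
sequence of orbits for which (I) fails with constants $c_i\to0$, and to
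verify (II) with a fixed $c$ along a subsequence.

For $x\in\Or$ consider the length of the longer of the two gaps adjacent to
$x$. Let $\rho$ be the minimum of these lengths and let it be attained at
$p$. Then $\rho\le1/50$, and a half-open interval of length $\rho$ contains
at most two points of $\Or$. Choose coordinates with $p=0$, and let $\Phi$
be the lift of $g^n$ which fixes $0$.

Let $U\ni0$ be the component of the immediate basin. As the basin contains no
critical points, $\Phi$ maps $U$ diffeomorphically onto itself,
$|\Phi(x)|\le|x|$ on $U$, and $D\Phi\ge1$ at both ends. The intervals
$g^t(U)$, $t<n$, are $c_i$-small with intersection multiplicity at most $2$.
By \eqref{eq:cr} and the Minimum Principle,
\begin{equation}\label{eq:min}
D\Phi\ge1-o(1)\quad\text{on }U.
\end{equation}
In particular $D\Phi(0)\to1$. The minimum of $D\Phi$ over $\overline U$ is
attained at an interior point $y$, and there $D^2\Phi(y)=0$ and
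$S\Phi(y)\ge0$.

Let $R$ be the largest number in $(0,\rho]$ such that $|\Phi(x)|\le2|x|$ on
$I=[-R,R]$. Consider the chain with $T_n=(-3R,3R)$ and $T_t\ni g^t(p)$. The
interval $T_n$ contains at most $12$ points of $\Or$. Since $g$ is injective
on $\Or$, so does every $T_t$. Thus if $x\in T_t$, then $g^t(p)$ is one of
the $12$ points of $\Or$ nearest to $x$ on one of its sides. So the
intersection multiplicity is bounded, and Lemma~\ref{lm:comp} applies to $I$.
The maps $F_i(\xi)=\Phi(R\xi)/R$ converge in $C^1[-1,1]$ to a map $F$ with
$F(0)=0$ and $F'(0)=1$.

We claim that $F\neq\id$. If $R<\rho$, then $|F|=2$ at one of the points
$\pm1$. If $R=\rho$, then $I$ contains three points of $\Or$, and by
Lemma~\ref{lm:gap} $\Phi$ is not an increasing diffeomorphism on $I$.

Let $V$ be given by Lemma~\ref{lm:comp}(ii). Shrinking it by a bounded factor
we may assume that all $g^t$, $t\le3n$, are diffeomorphisms of bounded
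distortion on $V$ and that $g^t$, $t\le n$, is injective on $V\cup\Phi(V)$.
Put $V_t=g^t(V)$ and $I_t=g^t(I)$. If $\max_t|I_t|$ does not tend to zero,
then (II) holds with $j=0$ at the corresponding point $g^t(p)$.

Suppose that $\max_t|I_t|\to0$. Then $F$ is analytic and $F_i\to F$ in $C^3$.
We must have $|U|=o(R)$. Otherwise \eqref{eq:min} and $|\Phi(x)|\le|x|$ would
give $F=\id$ on one side of $0$, and hence everywhere. Therefore $y/R\to0$
and $F''(0)=0$. Since $F\ne\id$, it follows that $F$ is not a M\"obius map,
so $SF$ does not vanish identically near $0$.

Assume that all $V_t$, $t<n$, are $o(1)$-small, and put
$Y_i=\sum_{t<n}|V_t|^2\ell(g^t(p))^{-2}$. By Lemma~\ref{lm:loc}(i),(iv) and
\eqref{eq:small}, on a fixed neighbourhood of $0$ we have
\[
|SF_i|\le CY_i,\qquad SF_i\le-c'Y_i+o(1).
\]
The first inequality bounds $Y_i$ away from zero. The second then
contradicts $S\Phi(y)\ge0$.

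So some $V_t$ meets some $E_j$ with $|V_t|\ge c'|E_j|$. As $|V_t|\to0$, we
have $j\ge1$, and hence $r=\infty$. By Lemma~\ref{lm:loc}(iv),
$|V_t|\le C|E_j|$. The analytic function $F-\id$ has finitely many zeros
counted with multiplicity, and $F_i\to F$ in $C^\infty$. So $\Phi$ has
boundedly many fixed points in $V$, and therefore $g^n$ has boundedly many in
$V_t$. Thus (II) holds at $g^t(p)$.
\end{proof}

A \emph{cluster} for the sequence $g_i$ consists of an open interval $J$, a
point $p\in J$ and periodic points $p_i\to p$ of $g_i$, of periods $n_i$,
such that
\begin{itemize}
\item $g_i^{n_i}$ is a diffeomorphism on $J$, and the intervals $g_i^t(J)$,
$0\le t<n_i$, are pairwise disjoint;
\item the second iterate of $g_i^{n_i}|_J$ has sets of fixed points which
converge to $p$ and whose cardinalities tend to infinity.
\end{itemize}
By Rolle's theorem, if the periods $n_i$ are bounded, then $p$ is a periodic
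point of $f$ of multiplicity greater than $r$ (flat, if $r=\infty$).

\begin{proposition}\label{pr:cluster}
Suppose that all periodic points of $f$ have finite multiplicity, not
exceeding $r$. If the number of hyperbolic attracting orbits of $g_i$ tends
to infinity, then a subsequence has a cluster.
\end{proposition}

\begin{proof}
By Rolle's theorem boundedly many of these orbits have period less than
$100$. Different orbits have disjoint basins, so by \eqref{eq:small}
boundedly many have property (I). Hence the number of orbits with property
(II) tends to infinity. By the pigeonhole principle there is $j$ such that an
unbounded number of the points given by (II), on different orbits, lie within
$o(|E_j|)$ of each other. Let $p_i$ be one of them with the largest
orientation preserving period $n$, and let $V$ be its interval. By
Lemma~\ref{lm:per}, all these points are fixed points of $g^n$ in $V$. So
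$j=0$ and $|V|=c$. Let $p=\lim p_i$. Note that $Dg^n$ is bounded on $V$.

We claim that $p_i$ can be chosen so that a fixed neighbourhood of $p$
contains no other point of its orbit. If $p_i$ has a negative multiplier,
then no gap adjacent to it is fixed, since $g^{n/2}$ would take this gap to
the one on the other side. So the claim holds by Lemma~\ref{lm:gap}. Suppose
that the multiplier is positive and that $g^u(p_i)\to p$ for some $0<u<n$.
Then $p_i$ and $g^u(p_i)$ bound a fixed gap $G$. Its image $g^u(G)$ is a
fixed gap adjacent to $g^u(p_i)$, so it is $G$, and $g^u$ exchanges the ends
of $G$. Hence $u=n/2$, and $G$ contains a point of period $n/2$ with a
negative multiplier. We take this point for $p_i$.

Let $n_i\in\{n,n/2\}$ be the period of $p_i$, and let $J$ be the
$\delta$-neighbourhood of $p$. Suppose that $g^t(J)$ meets $g^u(J)$, where
$t\ne u$ are less than $n_i$ and $|g^t(J)|\le|g^u(J)|$. By bounded
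distortion, $g^t(p_i)$ lies in the image under $g^u$ of the
$C\delta$-neighbourhood of $p$. Then $g^{n-u+t}(p_i)\neq p_i$ lies within
$C'\delta$ of $p$. For small $\delta$ this contradicts the claim. Finally,
$g^{n_i}$ has bounded derivative on $V$, so it keeps in $J$ the fixed points
of $g^n$ found above. We have a cluster.
\end{proof}

\section{Openings of a semi-stable orbit}\label{sec:open}

Let $q$ be a semi-stable point of $f$ of period $s$, and put $h=f^s$. Choose
the origin and the orientation so that $q=0$ and
$h(x)=x+\alpha x^\mu+\dots$, with $\mu$ even and $\alpha>0$. Fix a small
closed interval $Y$ around $0$ such that $h(x)>x$ on $Y\setminus\{0\}$, and
the intervals $f^t(Y)$, $0\le t<s$, are disjoint and contain no critical
points. A \emph{fundamental domain} is an interval $[x,h(x)]$. If $\tilde h$
is a small perturbation of $h$ supported in $Y$, then
$\tilde f=f\circ h^{-1}\circ\tilde h$ is a perturbation of $f$ with the same
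support and $\tilde f^s=\tilde h$ on $Y$. So we can work with $h$.

Put $v=h-\id$ and
\[
\theta(x)=\log\frac{v(h(x))}{v(x)\,Dh(x)}
=\log\frac{1+\int_0^1Dv(x+u\,v(x))\,du}{1+Dv(x)} .
\]
Then $|\theta|\le Cv$, where $C$ depends only on $C^2$ bounds, and
\begin{equation}\label{eq:theta}
Dh^m(x)=\frac{v(h^m(x))}{v(x)}\exp\Bigl(-\sum_{0\le j<m}\theta(h^j(x))\Bigr).
\end{equation}
The Szekeres vector fields \cite{Yo}
\[
X^-=v\exp\sum_{j\ge0}\theta\circ h^j\quad(x<0),\qquad
X^+=v\exp\Bigl(-\sum_{j\ge1}\theta\circ h^{-j}\Bigr)\quad(x>0)
\]
are invariant under $h$. The integral of $1/X^\pm$ over a fundamental domain
is constant and tends to $1$ at the origin. So the \emph{Fatou coordinates}
$\tau^\pm=\int dx/X^\pm$ satisfy $\tau^\pm\circ h=\tau^\pm+1$. We normalise
them to vanish at two chosen points. For $\sigma\in\R$ put
\[
L_\sigma=(\tau^+)^{-1}\circ(\tau^-+\sigma).
\]

\begin{lemma}\label{lm:fatou}
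The functions $\tau^\pm$ are smooth. If $h$ depends smoothly on a parameter
in a Hilbert manifold, keeping the fixed point $0$ and its multiplicity, then
$\tau^\pm$ are jointly smooth in the point and the parameter.
\end{lemma}

This is standard, and a proof is given in the Appendix.

Let $Z$ be a closed interval around $0$ inside $Y$. A smooth map $\tilde f$ is
an \emph{opening of $f$ at $q$ with phase $\sigma\in\R/\Z$ and support $Z$} if
the following holds. The map $\tilde f$ equals $f$ outside $Z$ and takes $Z$
diffeomorphically onto $f(Z)$. The map $\tilde h=\tilde f^s$ satisfies
$\tilde h(x)>x$ on $Y$. Finally,
\[
\tau^+(\tilde h^m(x))\equiv\tau^-(x)+\sigma \pmod 1
\]
whenever the orbit $x,\dots,\tilde h^m(x)$ goes inside $Y$ from the left of
$Z$ to the right of $Z$. An opening has the same critical points as $f$.

\begin{lemma}\label{lm:gate}
Let $h_i\to h$ in $C^r(Y)$, and suppose that $v_i=h_i-\id>0$ on $Y$.
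\begin{enumerate}
\item[(i)] As long as they stay in $Y$, the iterates of $h_i$ change lengths
in the metric $dx/v_i$ by bounded factors.
\item[(ii)] Suppose that $h_i^{m_i}(x_0)\to L_\sigma(x_0)$ for some $x_0<0$,
the orbit staying in $Y$. Then $h_i^{m_i}\to L_\sigma$ in $C^r$ on compact
intervals $K$ such that $K$ and $L_\sigma(K)$ lie in the interior of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:theta} to $h_i$. The terms of the sum for which
$|h_i^j(x)|<\delta$ add up to at most $C\sum v_i(h_i^j(x))\le C'\delta+o(1)$,
and the whole sum is bounded. This proves (i). It also shows that a limit $L$
of $h_i^{m_i}$ satisfies $DL=(X^+\circ L)/X^-$, so $L=L_\sigma$.

It remains to prove precompactness in $C^r$. By (i), $\sum_jDh_i^j\le C$ on
$K$. Differentiate the identity
$\log Dh_i^m=\sum_{j<m}(\log Dh_i)\circ h_i^j$. By induction on $l\le r$ we
get $|D^lh_i^m|\le C_l\,Dh_i^m$. If $r<\infty$, the only terms in the
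derivative of order $r-1$ which are not obviously Lipschitz are
$(D^{r-1}\log Dh_i)\circ h_i^j\cdot(Dh_i^j)^{r-1}$. Their sum is
equicontinuous, because the functions $D^rh_i$ are.
\end{proof}

We will twice correct a passage map in the following way. Let
$K=[a,h^6(a)]$ with $a>0$, let $\hat h$ be close to $h$ on $K$, and let
$\vartheta$ be a diffeomorphism on $K$ which is $C^1$ close to the identity
and commutes with $\hat h$. Fix a smooth function $\chi$ equal to $0$ to the
left of $h^2(a)$ and to $1$ to the right of $h^3(a)$. Put
$\Theta=\id+\chi\cdot(\vartheta-\id)$. The map $\Theta\hat h\Theta^{-1}$
coincides with $\hat h$ to the left of $a$ and near $h^4(a)$. Let $\tilde h$
be this map to the left of $h^4(a)$, and $\hat h$ to the right of it. Then
$\tilde h=\hat h$ outside $K$, and an orbit which crosses $K$ under
$\tilde h$ comes out as the $\hat h$-orbit shifted by $\vartheta$. If
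$\vartheta\to\id$ and $\hat h$ converges in $C^r$, then
$\tilde h-\hat h\to0$ in $C^r$. We call $\tilde h$ the \emph{correction of
$\hat h$ by $\vartheta$}.

\begin{lemma}\label{lm:exist}
For every $\sigma$ the map $f$ has openings at $q$ with phase $\sigma$ which
are arbitrarily close to $f$ in $C^\infty$ and have arbitrarily small
support. Suppose that $f=f_{z_0}$ lies in a smooth family $f_z$ in which $q$
persists smoothly with the same multiplicity. Then each of these openings
extends to a smooth family of openings of $f_z$ with phase $\sigma'$, for
$(z,\sigma')$ near $(z_0,\sigma)$. The construction uses only the
restriction of $f_z$ to a prescribed neighbourhood of the orbit of $q$.
\end{lemma}

\begin{proof}
Take $x_0<0$ close to $0$, and a real representative $\sigma$ of the phase
such that $a=L_\sigma(x_0)$ is close to $0$. Take a smooth $\chi_0\ge0$ with
$\chi_0(0)>0$ and support in $(h^7(x_0),h^{-1}(a))$. Put
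$\hat h=h+\eta\chi_0$. By continuity in $\eta$, for every large $m$ there is
a small $\eta>0$ with $\hat h^m(x_0)=a$. By Lemma~\ref{lm:gate},
$\vartheta=L_\sigma\circ\hat h^{-m}$ tends to the identity in $C^\infty(K)$
as $m\to\infty$. It commutes with $\hat h$, which equals $h$ on $K$. The
correction of $\hat h$ by $\vartheta$ gives the required opening. Now keep
$\eta$, $m$ and the cut-off functions fixed, and vary $z$ and $\sigma$.
Smoothness follows from Lemma~\ref{lm:fatou}.
\end{proof}

\begin{lemma}\label{lm:match}
Suppose that the maps $h_i=g_i^s$ satisfy the assumptions of
Lemma~\ref{lm:gate}(ii). Let $\tilde f$ be an opening with phase $\sigma$ and
small support $Z$, and let $Z'$ be the union of $Z$ and the next seven
fundamental domains on the right. Then there are maps $\tilde g_i\to\tilde f$
in $C^r$, equal to $g_i$ outside $Z'$, with the following property. The map
$\tilde h_i=\tilde g_i^s$ has no fixed points in $Y$, and for some integers
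$k_i$ we have $\tilde h_i^m(x)=h_i^{m+k_i}(x)$ whenever the orbit
$x,\dots,\tilde h_i^m(x)$ goes inside $Y$ from the left of $Z'$ to the right
of $Z'$.
\end{lemma}

\begin{proof}
Put $\hat h_i=\tilde h+(h_i-h)$, and let $K$ consist of the last six
fundamental domains in $Z'$. Choose $m$ so that $\tilde h^{-m}(K)$ lies in
$Y$ to the left of $Z$. On this interval $\tilde h^m=L_{\sigma'}$ with
$\sigma'\equiv\sigma$. After adding a constant to $m_i$, the maps
$\vartheta_i=h_i^{m_i}\circ\hat h_i^{-m}$ therefore tend to the identity in
$C^r(K)$. They commute with $h_i$, since $\hat h_i=h_i$ outside $Z$. Let
$\tilde h_i$ be the correction of $\hat h_i$ by $\vartheta_i$, and put
$\tilde g_i=g_i\circ h_i^{-1}\circ\tilde h_i$ on $Z'$.
\end{proof}

\section{Proof of Theorem \ref{thr:C}}\label{sec:proofC}

Let $r=\infty$ in case (a). By Proposition~\ref{pr:cluster} it is enough to
show that no sequence $g_i\to f\in\Cc$ has a cluster. We will use the theorem
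on wandering intervals \cite{MMS}, \cite[Chapter IV, Theorem A]{MS}: if $f$
is a $C^\infty$ circle map with non-flat critical points and the iterates of
an interval are pairwise disjoint, then they converge to a periodic orbit.

Suppose that $(J,p,p_i)$ is a cluster. By the assumption on multiplicities,
$n=n_i\to\infty$. Write $x_t=g^t(p_i)$ and $J_t=g^t(J)$ for $0\le t<n$. The
maps $f^t|_J$ are homeomorphisms with pairwise disjoint images, so these
images converge to a periodic orbit $\Pc$ of some period $s$. No point of
$\Pc$ lies in the closure of $f^t(J)$. Otherwise each of $f^t(J)$,
$f^{t+s}(J)$, $f^{t+2s}(J)$ would contain a one-sided neighbourhood of this
point, and two of them would meet.

The orbit $\Pc$ is not attracting from both sides. If it were, $f^{2s}$ would
map arbitrarily small intervals around its points strictly inside themselves,
and so would $g^{2s}$. The orbit of $p_i$ would enter such an interval and
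never come back to $p_i$. Since the multiplicity is finite, $\Pc$ is
semi-stable.

We use the notation of Section~\ref{sec:open} for a point $q=0$ of $\Pc$. Take
$Y$ so small that a neighbourhood $\Omega$ of $\bigcup_{t\le s}f^t(Y)$ stays
away from $p$ and from the finite set $f^{-1}(\Pc)\setminus\Pc$. Fix $t_0$
such that $f^{t_0}(\overline J)$ lies in the interior of $Y$, to the left of
$0$. The map $h_i=g^s$ has no fixed points in $Y$, since otherwise the
$h_i$-orbit of $x_{t_0}$ would be strictly increasing for ever. So this orbit
crosses $Y$. Put
\[
w_l=x_{t_0+ls},\qquad W_l=J_{t_0+ls},\qquad 0\le l\le M.
\]
Here $M=M_i\to\infty$ is the first index for which $w_M$ is to the right of a
fixed small positive point. Put $t_1=t_0+Ms$. Then $t_1<n$, because the orbit
stays in $\Omega$ during the crossing.

We call the intervals $W_l$ \emph{barriers}. By Lemma~\ref{lm:gate}(i), both
components of $W_l\setminus\{w_l\}$ have length $\asymp1$ in the metric
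$dx/v_i$, and so has $[w_l,w_{l+1}]$. In particular $|J_{t_1}|\asymp1$. Any
other interval $J_t$ which meets $[w_0,w_M]$ lies between two consecutive
barriers.

\begin{lemma}\label{lm:land}
The orbits of the points $p_i$ stay at a definite distance from the set
$f^{-1}(\Pc)\setminus\Pc$.
\end{lemma}

\begin{proof}
Suppose that they approach a point $q'$ of this set, and let $f^e(q')=0$,
where $1\le e\le s$. For a large fixed $j$ put $Z_j=(w_j,w_{M-j})$. As
$i\to\infty$, this interval converges to a neighbourhood of $0$, which is
small if $j$ is large. Let $T$ be the component of $g^{-e}(Z_j)$ containing
$q'$. It contains a neighbourhood of $q'$ independent of $i$. If $j$ is
large, $T$ is disjoint from $\Omega$ and contains none of the points $x_u$,
$u\le t_1$. Let $t$ be the first time with $x_t\in T$. Then
$t_1<t<t+e<n$.

Consider the chain $T_{t_1},\dots,T_{t+e}$ with $T_{t+e}=Z_j$ and
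$T_u\supset J_u$; thus $T_t=T$. We claim that $T_{t_1},\dots,T_t$ are
disjoint. If not, iterating we find that $T_u$ meets $T$ for some
$t_1\le u<t$. Since $x_u\notin T$, the interval $T_u$ contains an end $b$ of
$T$, and so $g^{t-u}(b)\in T$. If $t-u<e$, this point lies in $\Omega$. If
$t-u\ge e$, it equals $x_{u'+t-u-e}$, where $x_{u'}=g^e(b)$ is an end of
$Z_j$. As $u'\le t_1\le u$, this index is less than $t$. In both cases the
point is not in $T$, and the claim follows.

So the intersection multiplicity of the chain is at most $s+1$. Since
$|J_{t_1}|\asymp1$, Lemma~\ref{lm:pull} gives a number $\tau$, independent of
$j$, such that for large $i$ the interval $\Delta_j=J_{t+e}$ is not
$\tau$-well inside $Z_j$.

The interval $\Delta_j$ lies between two consecutive barriers. If it
approached $0$ as $i\to\infty$, its length would tend to zero, and it would be
$\tau$-well inside $Z_j$. So for each $j$ it stays away from $0$. Hence we
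can choose $j_1<j_2<\dots<j_A$, with $A$ as large as we like, so that for
large $i$ the intervals $\Delta_{j_1},\dots,\Delta_{j_A}$ are different.
Iterate each of them by $h_i$ until it lies between $W_{M-1}$ and $W_M$.
During this time the orbit remains in $\Omega$, so it visits neither $p_i$
nor a neighbourhood of $q'$. We therefore obtain $A$ different, and hence
disjoint, intervals $J_u$. By Lemma~\ref{lm:gate}(i), some $\Delta_j$ has
length at most $C/A$ in the metric $dx/v_i$.

On each side of this $\Delta_j$, the interval $Z_j$ contains a component of
$W_l\setminus\{w_l\}$, where $W_l$ is the neighbouring barrier. The values of
$v_i$ on the union of $\Delta_j$ and these barriers are comparable. So
$\Delta_j$ is $cA$-well inside $Z_j$, which is a contradiction for large $A$.
\end{proof}

\begin{lemma}\label{lm:step}
There is a phase $\sigma$ such that, for every opening $\tilde f$ of $f$ at
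$q$ with this phase and sufficiently small support, some sequence
$\tilde g_i\to\tilde f$ has a cluster with the same $J$ and $p$.
\end{lemma}

\begin{proof}
We may assume that $w_M$ converges. Then Lemma~\ref{lm:gate}(ii) applies and
determines $\sigma$. By Lemma~\ref{lm:land} there is an interval $Z_*$ around
$0$ such that $x_t\in Z_*$ implies $t\ge s$ and $x_{t-s}\in Y$. Take the
support so small that the interval $Z'$ of Lemma~\ref{lm:match} is separated
from the ends of $Z_*$ by many fundamental domains.

An interval $J_t$ which meets $Z'$ is a barrier or lies between two
consecutive barriers. So it lies in $Z_*$, and $J_{t-s}$ is its preimage under
$h_i|_Y$. Continuing backwards and forwards, we see that $J_t$ belongs to a
complete crossing of $Z_*$ by $h_i$ from left to right. This crossing lies in
$\Omega$, so it takes place between the times $0$ and $n$.

Let $\tilde g_i$ be given by Lemma~\ref{lm:match}. The orbit of $J$ under
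$\tilde g_i$ is obtained from its orbit under $g_i$ by replacing each
crossing with a new one which has the same first and last intervals. So $J$
returns by the same diffeomorphism as before. The intervals of the new orbit
are again disjoint. Indeed, suppose that two of them meet and that one of them
is new. The barriers and their images force the other one to belong to a
crossing as well. Iterating both until they are to the right of $Z'$, we get
two different intervals of the old orbit which meet. This is impossible.
\end{proof}

Since $\Cc$ is closed under openings, we can repeat Lemma~\ref{lm:step}
indefinitely. We obtain maps $f=f_0,f_1,f_2,\dots$ in $\Cc$, each of which is
the limit of a sequence with a cluster on $J$. The intervals $f_\nu^t(J)$ are
disjoint and converge to a semi-stable orbit $\Pc_\nu$ of period $s_\nu$, and
$f_{\nu+1}$ is an opening of $f_\nu$ at a point of $\Pc_\nu$.

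We now specify the openings. Let $y_t=f_\nu^t(p)$. There is a time $t\ge\nu$
such that
\begin{equation}\label{eq:wit}
|y_{t+s_\nu}-y_t|<|y_{t+u}-y_t|\qquad\text{for }0<u<s_\nu .
\end{equation}
Choose numbers $T_\nu\ge t+s_\nu$ increasing with $\nu$. We take the opening
so small, and with so small a support, that
\begin{enumerate}
\item[(1)] $\|f_{\nu+1}-f_\nu\|_{C^\nu}<2^{-\nu}$ and
$|Df_{\nu+1}-Df_\nu|\le2^{-\nu-1}|Df_\nu|$;
\item[(2)] the support does not meet $f_\nu^t(J)$ for $t\le T_\nu$;
\item[(3)] no periodic orbit of $f_{\nu+1}$ of period at most $\nu$ meets the
support.
\end{enumerate}
Condition (3) holds for a small support, because an orbit starting there
drifts across $Y$ for a long time.

By (1), the maps $f_\nu$ converge to a $C^\infty$ map $f_\infty$ with
$|Df_\infty|\asymp|Df|$. So its critical points are those of $f$ and are
non-flat. By (2), the first $T_\nu$ iterates of $f_\infty$ and $f_\nu$ agree
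on $J$. So the intervals $f_\infty^t(J)$ are disjoint, and \eqref{eq:wit}
holds for the orbit of $p$ under $f_\infty$.

Next, $s_\nu\to\infty$. Indeed, for a given $P$ the set of periodic points of
$f_\nu$ of period at most $P$ is finite. By (3) it does not grow for
$\nu\ge P$, and it loses $\Pc_\nu$ whenever $s_\nu\le P$.

By the theorem on wandering intervals, the orbit $y_t=f_\infty^t(p)$
converges to a periodic orbit, of period $P$ say, without landing on it. Let
$t$ be large and let $z$ be the point of this periodic orbit close to $y_t$.
The map $f_\infty^P$ is monotone on each side of $z$. So those points
$y_{t+jP}$ which lie on the same side of $z$ as $y_t$ move monotonically
towards $z$, and $y_{t+2P}$ is one of them. Hence
\[
|y_{t+jP}-y_t|\ge|y_{t+2P}-y_t|\qquad\text{for all }j\ge2 .
\]
Now take $\nu$ large and apply \eqref{eq:wit} with $u=2P<s_\nu$. Its right
hand side is small, so $s_\nu$ is a multiple of $P$. Then \eqref{eq:wit}
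contradicts the last inequality. This proves Theorem~\ref{thr:C}.
\hfill$\Box$

\section{Proofs of Theorems \ref{thr:A} and \ref{thr:B}}\label{sec:gen}

For every arc $I$ with rational ends fix a smooth function $\chi_I$ supported
in $I$ and equal to $1$ on its middle half. Enumerate the functions
$x^l\chi_I$, $l\ge0$, and multiply them by constants so as to get a sequence
$\phi_1,\phi_2,\dots$ with $\|\phi_j\|_{C^j}\le2^{-j}$. Let $\Hc$ be the
Hilbert space of square summable sequences, and put $\phi_a=\sum a_j\phi_j$
for $a\in\Hc$. Choose the $a_j$ independently and uniformly in
$[-2^{-j},2^{-j}]$, and let $\Pb$ be the law of $\phi_a$. It is positive on
every neighbourhood of zero, and $\id+\phi_a$ is almost surely a
diffeomorphism.

\begin{lemma}\label{lm:null}
Let $\pi:M\to\Hc$ be a smooth Fredholm map of negative index, where $M$ is a
separable Hilbert manifold. Then $\pi(M)$ has probability zero.
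\end{lemma}

\begin{proof}
The manifold $M$ is covered by countably many open sets on each of which
$\pi$ is transverse to the span $\Hc_m$ of the first $m$ basis vectors, for
some $m$. In such a set the preimage of $a+\Hc_m$ is a manifold of dimension
less than $m$, so its image is Lebesgue null in $a+\Hc_m$. The image of the
open set is a Souslin set, hence measurable, and Fubini's theorem applies.
\end{proof}

Fix $k$. A \emph{rich family} consists of a separable Hilbert manifold $M$, a
smooth Fredholm map $\pi:M\to\Hc$ of index at most $k$, a smooth family of
circle maps $(f_z)_{z\in M}$ and a closed set $K\subset\T$ with the following
properties.
\begin{enumerate}
\item[(R1)] No neutral periodic orbit of any $f_z$ is contained in $K$.
\item[(R2)] For each $z$ there is a smooth function $\beta$, non-zero at the
non-critical points of $f_z$ outside $K$, such that the following holds. If
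the support of $\phi_j$ is disjoint from $K$, then there is a smooth curve
through $z$ along which $f_z$ changes only on this support, with initial
velocity $\beta\phi_j$.
\end{enumerate}
Let $(f_\lambda)$ be a smooth family with at most $k$ parameters. If
$\Lambda$ has a boundary, we treat it and the interior separately. Then
$f_\lambda+\phi_a$ is a rich family on $\Lambda\times\Hc$, with $K=\emptyset$
and $\beta=1$. So is $f_\lambda\circ(\id+\phi_a)$ on the open set where
$|D\phi_a|<1$, with $\beta=Df_\lambda\circ(\id+\phi_a)$.

\begin{lemma}\label{lm:trans}
In a rich family, for almost every $a$, all periodic points of all maps $f_z$
with $\pi(z)=a$ have multiplicity at most $2k+1$. Moreover, for given $s$ and
even $\mu$, the pairs $(z,q)$ such that $q$ is a point of period $s$ and
multiplicity $\mu$ form a submanifold $M_{s,\mu}\subset M\times\T$ on which
$\pi$ has index at most $k-1$.
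\end{lemma}

\begin{proof}
Let $q$ be a neutral point of $f_z$ of period $s$, and put $h=f_z^s$. By
(R1) some point $w=f_z^t(q)$ lies outside $K$. Take a short arc $I$, disjoint
from $K$ and from the rest of the orbit, with $w$ inside its middle half. By
(R2), the function $\phi=x^l\chi_I$ produces near $q$ a variation of $h$
equal to $\phi\circ f_z^t$ multiplied by a fixed non-vanishing function. So
any finite jet at $q$ is the jet of a variation of $h$.

If the multiplier is $1$, it follows that the equations
$D^l(h-\id)(q)=0$, $0\le l<\mu$, are independent. They define locally a
submanifold of codimension $\mu$ in $M\times\T$, on which $\pi$ has index at
most $k+1-\mu$. This proves the statement about $M_{s,\mu}$. Taking
$\mu=k+2$ and using Lemma~\ref{lm:null}, we exclude multiplicities greater
than $k+1$.

Let the multiplier be $-1$. For odd $l$, a variation $(x-q)^l+\dots$ of $h$
produces the variation $-2(x-q)^l+\dots$ of $h^2$. So the $k+2$ equations
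$h(q)=q$ and $D^l(h^2-\id)(q)=0$, $l=1,3,\dots,2k+1$, are independent. They
hold if the multiplicity exceeds $2k+1$, and on their zero set $\pi$ has
negative index.
\end{proof}

\begin{lemma}\label{lm:desc}
For every rich family there are countably many rich families with the
following property. Let $q$ be a semi-stable point of $f_z$ and let $\sigma$
be a phase. Then these families contain, over the point $\pi(z)$, openings of
$f_z$ at $q$ with phase $\sigma$ which are arbitrarily close to $f_z$ and
have arbitrarily small support. All their members are openings of maps of the
given family over the same point of $\Hc$.
\end{lemma}

\begin{proof}
Fix $s$, $\mu$ and an integer $N$. Locally on $M_{s,\mu}$ the Fatou
coordinates can be normalised smoothly. On $M_{s,\mu}\times\R/\Z$ the map
$\pi$ has index at most $k$. By Lemma~\ref{lm:exist}, every point
$(z,q,\sigma)$ of this manifold has a neighbourhood which parametrises a
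smooth family of openings. We can take them $1/N$-close to the original maps
in $C^N$, with supports shorter than $1/N$. Countably many such neighbourhoods
cover the manifold. It remains to make these families rich.

Choose $t<s$ with $f_z^t(q)\notin K$, and take $Y$ so small that $f_z^t(Y)$ is
disjoint from $K$. Fix a compact interval $D\subset Y$ to the right of $q$
which contains a fundamental domain in its interior. Let $\Omega$ be a closed
neighbourhood of the orbit of $q$ which is disjoint from $f_z^t(D)$ and is
carried by the dynamics into $Y$ to the left of $D$. Construct the openings
using only the restrictions of the maps to $\Omega$, and put
$K'=K\cup\Omega$.

A curve from (R2) which changes the map only outside $K'$ stays in
$M_{s,\mu}$ and does not affect the construction. So (R2) holds with $K'$. A
neutral orbit of an opening which misses $\Omega$ is an orbit of the original
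map, so it has a point outside $K'$. An orbit which meets $\Omega$ drifts to
the right through $D$, and $t$ steps later it is outside $K'$. So (R1) holds
as well, if the neighbourhood of $(z,q,\sigma)$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:A}]
Let $k=\dim\Lambda$. Start with one of the two rich families defined above and
apply Lemma~\ref{lm:desc} repeatedly. We get countably many rich families.
Let $\Cc_a$ be the set of all their members lying over $a$. It is closed under
openings. By Lemma~\ref{lm:trans}, for almost every $a$ all periodic points of
maps in $\Cc_a$ have multiplicity at most $2k+1$.

The critical points of maps in $\Cc_a$ are those of the initial maps. For
$f_\lambda\circ(\id+\phi_a)$ they are non-flat by assumption. For
$f_\lambda+\phi_a$ the $k+2$ equations $D^l(f_\lambda+\phi_a)(x)=0$,
$1\le l\le k+2$, are independent on $\Lambda\times\Hc\times\T$. So by
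Lemma~\ref{lm:null} they have no solutions for almost every $a$.
Theorem~\ref{thr:C}(a) now gives part (b).

In part (a), openness follows from the definition of finite cyclicity and the
compactness of $\Lambda$. Density on the circle follows from (b). A family of
interval maps can be perturbed to take values in the interior of $\Nc$. We
extend it to a family of circle maps of degree zero, add a small $\phi$ given
by (b), and restrict to $\Nc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:B}]
(a) Openness is clear as before. For density we may start with a $C^\infty$
family. On the circle, the maps $f_\lambda+\phi_a$ have only quadratic
critical points when $\phi_a$ is small in $C^2$, and then so do all maps in
$\Cc_a$. Since $r\ge2k+1$, Theorem~\ref{thr:C}(b) applies for almost every
such $a$. For an interval we first move the values into the interior. Each
$f_\lambda$ extends to a circle map of degree zero with quadratic critical
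points, and so does the family near $\lambda$. We cover $\Lambda$ by finitely
many such neighbourhoods and take a small $\phi_a$ which is good for all of
them.

(b) Let $j=\lceil r/2\rceil\le k$. Take a smooth family of maps which have
critical points, all of them quadratic, and which near an interior fixed point
and in a chart of $\Lambda$ have the form
\[
f_\lambda(x)=-x+\lambda_1x+\lambda_2x^3+\dots+\lambda_jx^{2j-1}.
\]
Consider the derivatives of $f_\lambda^2-\id$ of orders $1,3,\dots,2j-1$ at
the fixed point. They vanish at $\lambda=0$ and are local coordinates on the
space of $(\lambda_1,\dots,\lambda_j)$. Since $2j-1\le r$, they change little
under a $C^r$ small perturbation of the family. By a degree argument, every
family in a neighbourhood $\mathcal U$ has a parameter at which they all
vanish.

Take a smooth family in $\mathcal U$, and let $g$ be the map at this
parameter, with its fixed point placed at $0$. The multiplicity is not even,
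so $g^2=\id+O(x^{2j+1})$. The local coordinate $H=(\id-g)/2$ satisfies
$H\circ g=-H+O(x^{2j+1})$. Since $2j\ge r$, a $C^r$ small perturbation makes
$g$ equal to the involution $H^{-1}\circ(-H)$ near $0$. A further small
perturbation creates any prescribed number $N$ of hyperbolic attracting orbits
of period two. We add the same perturbation to all maps of the family. So the
families in which some map has at least $N$ hyperbolic attractors are dense in
$\mathcal U$. They also form an open set, and we intersect over $N$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:fatou}]
We treat $X^-$; for $X^+$ replace $h$ by $h^{-1}$. Let $z$ be the parameter.
All estimates are local in $z$. The function $\theta$ is smooth in $(x,z)$,
and its second expression shows that it is divisible by $x^{2\mu-2}$.

For $x<0$ use the coordinate $t=1/((\mu-1)\alpha|x|^{\mu-1})$. In this
coordinate $h$ is $t\mapsto t+1+\epsilon(t,z)$, where $\epsilon$ is a smooth
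function of $(x,z)$ which vanishes at $x=0$. Hence
\[
|\partial_t^j\partial_z^l\epsilon|\le C_{j,l}\,t^{-j-1/(\mu-1)} .
\]
The orbit $t_m$ of a point $t_0$ satisfies $t_m\asymp m$. We claim that every
derivative of $t_m$ with respect to $(t_0,z)$ is $O(m)$. Assume this for the
lower orders, and let $w_m$ be the derivative in question. The chain rule
gives
\[
w_{m+1}=\bigl(1+\partial_t\epsilon(t_m,z)\bigr)w_m+O(1).
\]
Since $\sum_m|\partial_t\epsilon(t_m,z)|<\infty$, the claim follows.

Consequently every derivative of $x_m=h^m(x)$ is $O(|x_m|)$, and every
derivative of $\theta(x_m,z)$ is $O(|x_m|^{2\mu-2})=O(m^{-2})$. So the series
defining $X^-$ converges with all its derivatives.
\end{proof}

\end{document}
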